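# The Fock-space cut-off of four-dimensional Supersymmetric Yang–Mills Quantum Mechanics as a box: the scaling law and its logarithmic corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the spectrum of $D=4$, $SU(2)$ Supersymmetric Yang–Mills Quantum Mechanics (SYMQM) depends on the maximal number $B$ of bosonic quanta as $B\to\infty$. In every sector with continuous spectrum the cut-off is equivalent to a Dirichlet box of radius $R-\frac12\ln R-\ln\ln R+P^{-1}\arg\Gamma(1+iP)+o(1)$, where $R=\sqrt{2B+9}$ and $P$ is the momentum. This proves the conjectured scaling law and shows that it has logarithmic corrections which a free particle does not have. It also gives the asymptotics of every fixed level and relates the cut spectrum to the phase shift.

## 1. Introduction and summary of known results

The potential of SYMQM [1] has flat valleys. Fermions cancel the transverse zero-point energy in them, and a continuous spectrum results [2]. For $D=4$ and $SU(2)$, most quantitative information comes from diagonalizing the Hamiltonian on states with at most $B$ bosonic quanta [3–5]. Kotański [6] reached $B=60$ in the sector with fermion number $n_F=2$ and angular momentum $j=0$. He found numerically that the non-localized levels fall like $1/B$ and follow the scaling law
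$$E_k(B)\to \tfrac12P^2\qquad\text{when}\qquad \pi k/\sqrt{2B}\to P. \tag{1.1}$$

Trzetrzelewski and Wosiek [7] derived (1.1) for a free particle and conjectured it for interacting systems. The cut Laplacian and $D=2$ models were solved by Korcyl [8], and the law was tested numerically for $SU(3)$ in [9]. We know of no proof for $D=4$. In nuclear physics an oscillator basis is treated as a box whose wall is at the classical turning point [10]. Phase shifts of supersymmetric models have been computed with explicitly imposed boxes [11,12].

The aim of this work is to prove (1.1) in all sectors with continuous spectrum and to find its corrections. Put
$$R=\sqrt{2B+9},\qquad R_*=R-\tfrac12\ln R-\ln\ln R,\qquad \ell(P)=\frac{\arg\Gamma(1+iP)}{P}. \tag{1.2}$$
The argument is taken continuously from $P=0$, so $\ell(0)=-\gamma$, with $\gamma$ Euler's constant. We show that the cut-off acts as a box of radius $R_*+\ell(P)$. In the sector of [6] this gives, for each fixed $k$,
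$$E_k(B)=\frac{\pi^2k^2}{2R^2}\left[1+\frac{\ln R+2\ln\ln R+2\gamma+o(1)}{R}\right]. \tag{1.3}$$

The wall is not at the turning point $R$ because the valley is narrow. Its transverse ground state contains of order $R$ quanta. At a distance $t$ before the turning point, the cut-off removes the tail of this state at an energy cost of about $8Rt^2e^{-2t}$. This exponential barrier reflects the particle near $R_*$.

In Section 2 we reduce the problem to the valley and compute this cost. The reduction is of the Born–Oppenheimer type used in [2,13,14], and we rederive it with the error bounds that we need. Section 3 contains the results.

## 2. Hamiltonian eigenproblem

### 2.1. Definitions

The bosonic variables $c_i^a$ form a real $3\times3$ matrix $c$. Let $r=|c|$, $W=\det c$ and $V=|\nabla W|^2$. With fermionic creation operators $\lambda^\dagger_{\alpha a}$, $\alpha=\uparrow,\downarrow$, and $(T^d)_{ab}=-i\varepsilon_{dab}$, put
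$$Q_\alpha=\lambda^\dagger_{\beta a}\sigma^i_{\beta\alpha}\Big(\frac{\partial}{\partial c_i^a}+\frac{\partial W}{\partial c_i^a}\Big),\qquad H_F(c)=-c_i^d\,\lambda^\dagger\sigma^iT^d\lambda,$$
$$H=\tfrac14\sum_\alpha\{Q_\alpha,Q_\alpha^\dagger\}=-\tfrac12\Delta+\tfrac12V+H_F(c). \tag{2.1}$$
This is the Hamiltonian of [4,6]. We consider only gauge-invariant states, on which $H$ commutes with the supercharges. We fix a sector $(n_F,j)$ and count each multiplet once. The particle–hole symmetry relates $n_F$ to $6-n_F$.

Since $-\Delta+r^2=2n_B+9$, the cut Fock space is the range of the spectral projection $\Pi$ onto $-\Delta+r^2\le R^2$. The eigenvalues of $\Pi H\Pi$ on this space are $E_1(B)\le E_2(B)\le\dots$, and $\mathcal N_B(E)$ is the number of them below $E$.

Write $\mathcal E[\psi]=\langle\psi,H\psi\rangle\ge0$ and $\mathcal E_E[\psi]=\mathcal E[\psi]-E\|\psi\|^2$. The number of levels below $E$ is the maximal dimension of a subspace on which $\mathcal E_E$ is negative definite. For real cut-off functions we use the localization identities
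$$\begin{aligned}\mathcal E[\psi]&=\sum_i\mathcal E[f_i\psi]-\tfrac12\sum_i\|\psi\nabla f_i\|^2 &&\text{if }\textstyle\sum_i f_i^2=1,\\ \mathcal E_E[f\psi]&=\tfrac12\|\psi\nabla f\|^2 &&\text{if }H\psi=E\psi.\end{aligned} \tag{2.2}$$

Energies are at most a fixed $E_{\max}$. Constants may depend on $E_{\max}$ and on the sector. A quantity is *negligible* if it is $O(R^{-N})$ for every $N$.

### 2.2. Change of variables in the valley

The potential vanishes exactly on matrices of rank at most one. The *tube* is the set of matrices which a rotation and a gauge transformation bring to the form
$$c=\begin{pmatrix}y&0\\0&\rho\end{pmatrix},\qquad y\in\mathbb R^{2\times2},\quad |y|\le\rho/2 .$$
We extend $\rho$ to a smooth function of $c\ne0$ which depends only on the singular values, is homogeneous of degree one, and obeys $r/2\le\rho\le r$. The *box of radius* $L$ is the set $\rho<L$ with Dirichlet boundary conditions. Its eigenvalues and counting function are $E_k^\square(L)$ and $\mathcal N^\square(L,E)$.

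A spin-$j$ multiplet is an equivariant function with values in $\mathfrak F$, the $n_F$-fermion space tensored with the dual spin-$j$ representation. In the tube it is determined by its values on block matrices. These must be equivariant under the residual group $G_0$. This group is generated by rotations about the third spatial axis, rotations about the third colour axis, and the *flip*, which rotates by $\pi$ about both first axes.

The other four rotations change the off-diagonal blocks by $(\rho a-yb,\ \rho b-y^Ta)$, with $a,b\in\mathbb R^2$. These changes are orthogonal to the block matrices, and their Jacobian is $\det(\rho^2-y^Ty)$. After its square root is absorbed into the wave function, the measure is $d\rho\,d^4y$ and
$$-\Delta=-\partial_\rho^2-\Delta_y+M(\rho,y),\qquad M(\rho,0)=\rho^{-2}\big(I_\perp^2+T_\perp^2-2\big). \tag{2.3}$$
Here $M$ is a smooth Hermitian matrix, homogeneous of degree $-2$. The operators $I$ and $T$ are the total spin and colour spin on $\mathfrak F$, and $\perp$ refers to components 1 and 2. The term $-2$ comes from the square root of the Jacobian, which is $\rho^2-\frac12|y|^2+\dots$.

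In the tube $V=\rho^2|y|^2+(\det y)^2$. Put $\xi=\sqrt\rho\,y$, $\epsilon=\rho^{-3/2}$ and $h=-\lambda^\dagger\sigma^3T^3\lambda$. Then $H=-\frac12\partial_\rho^2+K(\rho)$, where
$$\frac{K(\rho)}\rho=K_0+\epsilon H_F(\xi)+\frac{\epsilon^2}2\big[(\det\xi)^2+M(1,\epsilon\xi)\big],\qquad K_0=\tfrac12(-\Delta_\xi+|\xi|^2)+h. \tag{2.4}$$

### 2.3. The transverse ground state

The spectrum of $K_0$ consists of non-negative integers. A zero mode is the Gaussian $\pi^{-1}e^{-|\xi|^2/2}$ times a state with $h=-2$. In such a state the modes $(\uparrow,T^3=1)$ and $(\downarrow,T^3=-1)$ are filled, and $n_F-2$ neutral fermions are present.

The filled pair is $G_0$-invariant. Couple the neutral fermions and the spin-$j$ factor to spin $l$. Invariance selects the vector of weight zero, and the flip multiplies it by $(-1)^{l+n_F}$. So there is exactly one equivariant zero mode $\varphi_0=\pi^{-1}e^{-|\xi|^2/2}e_0$ in the following *open sectors*:

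- $n_F=2$ or $4$ and $j$ even, with $l=j$;
- $n_F=3$, with $l$ the odd one of $j\pm\frac12$.

There is none in the other, *closed*, sectors.

In an open sector let $\varphi_\rho(y)$ be $\varphi_0-\frac\epsilon2H_F(\xi)\varphi_0$, cut off smoothly at $|y|=1$ and normalized in $L^2(d^4y)$. For $\rho\ge\rho_0$, with $\rho_0$ a large constant, we decompose
$$\psi=u(\rho)\varphi_\rho+\chi,\qquad u=\langle\varphi_\rho,\psi\rangle .$$
Primes denote $\partial_\rho$, and $\|\cdot\|_\rho$ is the norm at fixed $\rho$. Let $\theta(|y|/\rho)$ be a smooth cut-off, supported in the tube and equal to 1 for $|y|\le\rho/4$.

**Lemma 1.**

(a) *$H(u\varphi)$ equals $(-\frac12u''+vu)\varphi$ plus a remainder orthogonal to $\varphi_\rho$, whose $\|\cdot\|_\rho$-norm is $\lesssim\rho^{-1}|u'|+\rho^{-2}|u|$. Here*
$$v=\frac{l(l+1)}{2\rho^2}+O(\rho^{-5}).$$

(b) *If $\chi$ is supported in $\rho\ge\rho_0$ and orthogonal to every $\varphi_\rho$, then $\|\theta\chi\|_\rho^2\le2\langle\theta\chi,K_0\theta\chi\rangle$, and*
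$$\mathcal E[\chi]\ge\int(1-C\epsilon)\,\rho\,\langle\theta\chi,K_0\theta\chi\rangle\,d\rho,\qquad \mathcal E[\chi]\gtrsim\|\nabla\chi\|^2+\int\rho\|\chi\|_\rho^2\,d\rho .$$
*In a closed sector no orthogonality is needed.*

(c) *If $\psi$ is supported in $\rho\ge\rho_0$, then*
$$\mathcal E[\psi]\ge\int\big[(\tfrac12-C\rho^{-3})|u'|^2+(v-C\rho^{-5})|u|^2\big]d\rho+\tfrac12\mathcal E[\chi]\gtrsim\|u'\|^2+\mathcal E[\chi].$$

*Proof.* (a) For $i,a\in\{1,2\}$, the operator $\lambda^\dagger\sigma^iT^a\lambda$ makes exactly two transitions from each occupation state with $h=-2$. Each has squared amplitude $\frac12$ and raises $h$ by one. Hence $H_F(\xi)\varphi_0$ is an eigenvector of $K_0$ with eigenvalue 2 and squared norm 2.

It follows that $\|K\varphi\|_\rho=O(\rho^{-2})$. Also $\|\varphi'\|_\rho=O(\rho^{-1})$, $\|\varphi''\|_\rho=O(\rho^{-2})$ and $\langle\varphi,\varphi'\rangle=0$. This bounds the remainder and gives $v=\langle\varphi,K\varphi\rangle+\frac12\|\varphi'\|_\rho^2$.

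The contributions to $\rho^2v$ at $\epsilon=0$ are:

- $-1$ from $H_F(\xi)$ in second order;
- $\frac14$ from $\frac12(\det\xi)^2$;
- $\frac14$ from $\frac12\|\varphi'\|^2_\rho$, since $\rho\varphi'=(1-|\xi|^2/2)\varphi_0$ to leading order;
- $\frac12\,[l(l+1)+1]$ from $\frac12M$.

For the last item, $\langle I_\perp^2\rangle=l(l+1)+1$, where the 1 is the spin of the filled pair. Also $\langle T_\perp^2\rangle=2$, because $T_+$ and $T_-$ each make one transition of squared amplitude 2.

The four contributions add up to $l(l+1)/2$. The substitution $(\xi,\epsilon)\to(-\xi,-\epsilon)$ shows that the expansion is even in $\epsilon$, which gives the error term.

(b) We have $|H_F(\xi)|\lesssim K_0+3$, so (2.4) gives $K\ge\rho[(1-C\epsilon)K_0-C\epsilon]$. Since $\varphi=\varphi_0+O(\epsilon)$, we have $K_0\ge\frac12$ on the complement of $\varphi$. Where $\theta\ne1$, the potential $V\gtrsim\rho^4$ dominates $|H_F|\lesssim\rho$. Now use (2.2) with $\theta$ and $\sqrt{1-\theta^2}$, which we may choose smooth. The gradient bound follows from $|H_F|\lesssim\rho$.

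(c) Estimate the cross term by (a), the Cauchy–Schwarz inequality and (b). Then use Hardy's inequality. ∎

By (b) the spectrum in a closed sector is discrete, so $\mathcal N_B(E)$ is bounded in $B$ there. From now on the sector is open.

### 2.4. The edge of the cut Fock space

Put
$$t=R-\rho,\qquad x=\rho-R_*,\qquad Z=R^{1/100},\qquad\sigma=Z^{-5}.$$
For $|t|\le5Z$ we rescale with the fixed factor $\sqrt R$, so that now $\xi=\sqrt R\,y$, and Fourier transform from $\xi$ to $p\in\mathbb R^4$. The operator $K_0$ keeps its form. The transform of $\varphi_\rho$ is $\varphi_0(p)+O(Z/R)$ in every Schwartz seminorm, and its $t$-derivatives are $O(1/R)$. By (2.3),
$$Y:=\frac{-\Delta+r^2-R^2}{R}=Y_0+Y_1,\qquad Y_0=|p|^2-2t,\qquad Y_1=\frac{t^2-\partial_t^2+|y|^2+M}{R}. \tag{2.5}$$
The cut Fock space is $Y\le0$.

**Lemma 2.**

(a) *Let $w(t,p)$ be equivariant and supported in $|t|+|p|^2\le10Z$, with $n$-th derivatives $O(R^CZ^{6n})$. Regard it as a state by inverse Fourier transform and a cut-off at $|y|=1$. If $Y_0\ge\sigma$ on its support, then $\Pi w$ is negligible. If $Y_0\le-\sigma$ there, then $(1-\Pi)w$ is negligible.*

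(b) *If $\psi$ is supported in $r\le R-Z/2$ and $\|\psi\|_{H^n}=O(R^{C+n/2})$ for all $n$, then $(1-\Pi)\psi$ is negligible.*

(c) *The operator $\mathbf 1_{r\ge R+1}\Pi$ has negligible norm.*

*Proof.* (a) The state $w$ is negligible for $|\xi|\ge Z^7$. So the cut-off in $y$ has a negligible effect, and up to any given power of $R^{-1}$ we may replace $M$ by a Taylor polynomial in $y$. Then $Y_1$ is a differential operator in $(t,p)$.

Let $Y_0\ge\sigma$. Differentiating $\Pi e^{\tau Y}e^{-\tau Y_0}w$ in $\tau$ and using $\|\Pi e^{\tau Y}\|\le1$, we get, up to the errors just described,
$$\|\Pi w\|\le\int_0^\infty\|\Pi\,Y_1e^{-\tau Y_0}w\|\,d\tau .$$
The function $Y_1e^{-\tau Y_0}w$ satisfies the same hypotheses as $w$, with an extra factor $R^{-1}Z^{12}e^{-\tau\sigma/2}$. One step therefore gains $Z^{17}/R$, and we iterate. For $Y_0\le-\sigma$, use $1-\Pi$ and reverse the sign of $\tau$.

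(b) Use the same argument with $Y_0=(r^2-R^2)/R\le-Z/2$ and $Y_1=-\Delta/R$. Each step gains $1/Z$.

(c) Let $\psi$ be an oscillator eigenfunction in the cut space, and let $f$ be supported in $r\ge R+\frac12$. Then $R\|f\psi\|^2\le\|\psi\nabla f\|^2$. Iterate with nested cut-offs. The dimension of the cut space is polynomial in $R$. ∎

We now bound the cost of the cut-off from both sides. Fix a large number $X$. Let $m(x)\le x$ be smooth and non-decreasing, equal to $x$ for $x\le X$ and constant for $x\ge X+2$. Define
$$U_-(x)=2e^{2m(x)}\mathbf 1_{x\ge-X},\qquad U=8Rt^2e^{-2t}=2e^{2x}\Big(\frac{2t}{\ln R}\Big)^2. \tag{2.6}$$
Limits $R\to\infty$ are taken at fixed $X$.

**Lemma 3.**

(a) *If $\psi=\Pi\psi$ and $\|\psi\|=1$, then up to a negligible error*
$$\int_{|t|\le Z}R\langle\theta\chi,K_0\theta\chi\rangle\,d\rho\ \ge\ \int U_-|u|^2d\rho-o(1)\int_{x\ge-X-2}(|u'|^2+|u|^2)\,d\rho .$$

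(b) *Let $u$ vanish for $x\ge X+1$ and have $n$-th derivatives $O(R^C\sigma^{-n})$ for $t\le3Z$. There is a state $w$, linear in $u$ and supported in $t\le3Z$, with the following properties. It is negligible with all derivatives for $t\ge Z$. For $t\le2Z$, the difference $u\varphi-w$ obeys the derivative bounds of Lemma 2(a) and is supported in $Y_0\le-\sigma$. Up to negligible errors,*
$$\mathcal E_E[u\varphi-w]-\mathcal E_E[u\varphi]\le\int_{t\le3Z}\big[U|u|^2+C\sigma(|u'|^2+|u|^2)\big]d\rho .$$

*Proof.* (a) Let $f=\theta\chi$ at fixed $t$, and let $a$ be large. The fundamental theorem of calculus on the shell $||p|-a|\le1$ gives
$$2\int_{|p|=a}|f|^2\le\int_{\rm shell}\big(2|f||\nabla f|+C|f|^2\big)\le\frac{1+C/a}{a}\int_{\rm shell}\big(|\nabla f|^2+|p|^2|f|^2\big).$$
Localize into $|p|\le a/2$, where $K_0\ge0$, and $|p|\ge a/4$, where $h$ is a relative correction $O(a^{-2})$. The localization error is $O(a^{-2})\|f\|^2$, which Lemma 1(b) controls. We obtain
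$$\int_{|p|=a}|f|^2\le\frac{1+C/a}{a}\,\langle f,K_0f\rangle. \tag{2.7}$$

For $q>0$, take $\pi e^{q/2}$ times the mean of $\langle e_0,f\rangle$ over the sphere $|p|^2=q$. This functional equals 1 on $\varphi_0$. By (2.7) its squared modulus on $f$ is at most $(1+O(q^{-1/2}))\,e^q(2q^2)^{-1}\langle f,K_0f\rangle$.

Let $\Lambda_t$ be a smooth average of these functionals over $q\in[q_t+\sigma,\,q_t+2\sigma]$, where
$$q_t=\ln R+2\ln\ln R-2m(x)\ge2t .$$
Put $\tilde U=2e^{2m(x)}$. For $x\ge-X-1$ and $t\ge-2$ we have
$$\Lambda_t(\varphi)=1+o(1),\qquad \tilde U\,|\Lambda_t(\theta\chi)|^2\le(1+o(1))\,R\langle\theta\chi,K_0\theta\chi\rangle. \tag{2.8}$$

Let $0\le\zeta\le1$ be smooth, supported in this region, and equal to 1 for $x\ge-X$, $t\ge-1$. Let $u_\sigma$ be $u$ mollified on the scale $\sigma$, and put $g=\zeta^2\tilde Uu_\sigma$. The integral $\int\bar g\,\Lambda_t(\theta\psi)\,d\rho$ is the scalar product of $\psi$ with a function supported in $Y_0\ge\sigma$. It is negligible by Lemma 2(a).

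Insert $\theta\psi=u\varphi+\theta\chi$ and use the Cauchy–Schwarz inequality. Up to a negligible error,
$$\int_{{\rm supp}\,\zeta}\tilde U|\Lambda_t(\theta\chi)|^2\ge2\,{\rm Re}\int\bar g\,u\,\Lambda_t(\varphi)-\int\frac{|g|^2}{\tilde U}\ge\int\zeta^2\tilde U\big(|u|^2-|u-u_\sigma|^2\big)-o(1)\int|g||u| .$$
The function $\tilde U$ is bounded, and locally $\|u-u_\sigma\|\lesssim\sigma\|u'\|$. By Lemma 2(c), $u$ is negligible for $t\le-1$. Together with (2.8), this proves (a).

(b) Choose $G$, smooth on the scale $\sigma$, with $G(z)=0$ for $z\ge-\sigma$, $G(-\infty)=1$ and $0\le-G'(z)\le(1+C\sigma)e^z$. Put $F=1-G(Y_0)$. Let $w=uF\varphi$, cut off smoothly between $t=2Z$ and $t=3Z$. The support and derivative statements follow directly, and the smallness for $t\ge Z$ follows from $F\lesssim e^{Y_0}$ and the decay of $\varphi$.

The ground-state representation of $K_0$ gives
$$\langle F\varphi_0,K_0F\varphi_0\rangle=\tfrac12\int|\nabla F|^2|\varphi_0|^2d^4p=2\int_0^{2t}q^2G'(q-2t)^2e^{-q}dq\le(1+C\sigma)\frac UR .$$
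On the support of $u$, the function $U$ is bounded and $\|F\varphi\|_\rho\lesssim R^{-1/2}$. Thus $\|w\|_\rho+\|w'\|_\rho\lesssim R^{-1/2}(|u|+|u'|)$.

Since $\|K\varphi\|_\rho=O(R^{-2})$, all terms of the energy difference except $\langle w,Kw\rangle$ are $O(R^{-1/2})(|u|^2+|u'|^2)$. In that term, replacing $K$ by $RK_0$ and $\varphi$ by $\varphi_0$ costs $O(R^{-1/2}Z^2)|u|^2$. All these errors are smaller than the one stated. ∎

### 2.5. Soft and hard walls

Let $\rho_1=R-5Z$ and $E=P^2/2>0$. Consider forms
$$\mathfrak a[u]=\int_{\rho_1}^{R_*+b}\big[(\tfrac12+\mu_1)|u'|^2+(U_0(x)+\mu_2-E)|u|^2\big]d\rho$$
with a Dirichlet condition at the right end. We assume
$$\sup|\mu_i|+\int_{x\le0}(1+x^2)|\mu_i|\,dx\to0\qquad(R\to\infty). \tag{2.9}$$
The potential $v$ satisfies (2.9). We use a *hard wall*, with $U_0=0$ and $b$ bounded, and two *soft walls*: $(U_0,b)=(2e^{2x},X)$ and $(U_0,b)=(U_-,\infty)$.

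**Lemma 4.** *There is a linear bijection $u\mapsto\tilde u$ onto the $H^1$ functions on $(\rho_1,L_{\rm eff})$ that vanish at $L_{\rm eff}$, such that*
$$\tilde u(\rho_1)=u(\rho_1),\qquad \mathfrak a[u]=\tfrac12\int\big(|\tilde u'|^2-P^2|\tilde u|^2\big).$$
*For the hard wall, $L_{\rm eff}=R_*+b+o(1)$. For both soft walls, $L_{\rm eff}=R_*+\ell(P)+o(1)+o_X(1)$, where $o_X(1)\to0$ as $X\to\infty$. The errors are uniform for bounded $P$.*

*Proof.* We use Milne's amplitude–phase transformation [15]. Let $S=Ae^{iP(\Phi-\rho_1)}$ solve the Euler equation of $\mathfrak a$, with $S=1$, $(1+2\mu_1)S'=iP$ and $\Phi=\rho_1$ at $\rho_1$. Then $(1+2\mu_1)A^2\Phi'=1$. Substitute $u=A\cdot(\tilde u\circ\Phi)$ and integrate by parts. This gives the identity, with $L_{\rm eff}=\Phi(R_*+b)$.

The real solution $A\sin P(\Phi-L_{\rm eff})$ satisfies the right boundary condition. At $\rho_1$ it has the Cauchy data of $\sin P(\rho-L_{\rm eff})$. Expand it, with variable coefficients, in $\cos Px$ and $P^{-1}\sin Px$. These functions are bounded by $1+|x|$ uniformly in $P$. By (2.9) and Gronwall's inequality, the $\mu_i$ change the coefficients by $o(1)$.

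For $\mu_i=0$ and $X\to\infty$, the soft-wall solutions converge, up to a factor, to the Macdonald function
$$K_{iP}(2e^x)=|\Gamma(1+iP)|\,\frac{\sin P(\ell(P)-x)}{P}+o(1)\qquad(x\to-\infty).$$
This determines $L_{\rm eff}$ as claimed, modulo $\pi/P$. The remaining integer is independent of $P$ by continuity. At $P=0$ the solution $S$ has no zeros, by (2.9) and $U_0\ge0$. So $L_{\rm eff}$ stays bounded as $P\to0$ at fixed $R$, and the integer vanishes. ∎

Extend $\tilde u$ by zero and apply the inverse transformation for a second wall. In this way *any of these walls can be exchanged for one with larger $L_{\rm eff}$, without changing $u(\rho_1)$ or the value of the form.*

## 3. Results

### 3.1. $B$-dependence: the equivalent box

**Theorem 1.** *Fix an open sector, $E_{\max}$ and $\eta>0$. For all large $B$ and all $E=P^2/2\le E_{\max}$,*
$$\mathcal N^\square\big(R_*+\ell(P)-\eta,\ E-\omega\big)\le\mathcal N_B(E)\le\mathcal N^\square\big(R_*+\ell(P)+\eta,\ E+\omega\big),$$
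*where $\omega=R^{-4/3}(E+R^{-2})$.*

*Proof.* Choose $X$ so that the errors $o_X(1)$ are below $\eta/2$.

*Step 1: removing $\chi$ far from the origin.* Let $\|\psi\|=1$ and $\mathcal E[\psi]\le E$. By (2.2), $\mathcal E\ge0$ and Lemma 1(c),
$$\int_{\rho\ge R/5}\big(|u'|^2+\rho^{-2}|u|^2+\rho\|\chi\|_\rho^2\big)d\rho\lesssim E+R^{-2}.$$
Take $f_1^2+f_2^2=1$, with $f_1=1$ for $\rho\le R/4$ and $f_1=0$ for $\rho\ge R/3$. Put $\psi_1=\psi-(1-f_1)\chi$. Lemma 1(a) and (2.2) give
$$\mathcal E_E[\psi]=\mathcal E_E[\psi_1]+\mathcal E_E[f_2\chi]+O\big(R^{-3/2}(E+R^{-2})\big),\qquad\|\psi_1\|^2=1-O(R^{-1}). \tag{3.1}$$
The first error is $o(\omega)$. By Lemma 1(b),
$$\mathcal E_E[f_2\chi]\ge(1-o(1))\int_{|t|\le Z}R\langle\theta\chi,K_0\theta\chi\rangle\,d\rho\ge0 .$$

*Step 2: the upper bound.* Let $\psi$ lie in the span of the cut eigenvectors with eigenvalues below $E$. By (3.1) and Lemma 3(a),
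$$\mathcal E_{E+\omega}[\psi_1]+\int U_-|u|^2-o(1)\int_{x\ge-X-2}(|u'|^2+|u|^2)<0 .$$
For $\rho\ge\rho_1$ we have $\psi_1=u\varphi$, and this part of the expression is a soft-wall form. Exchange it for the hard wall with $b=\ell(P)+\eta$ and $\mu_2=v$.

The result is a state in the larger box with $\mathcal E_{E+\omega}<0$, and it depends linearly on $\psi$. Strict negativity makes this map injective, which proves the upper bound.

*Step 3: the lower bound.* We may assume $E>\omega$. Let $\psi$ be a normalized combination of eigenfunctions of the smaller box with eigenvalues below $E-\omega$. By (3.1), $\mathcal E_E[\psi_1]\le-\omega/2$.

We first note that
$$\|\psi\|_{H^n(\rho\le R-Z/4)}=O(R^{C+n/2})\quad\text{for all }n. \tag{3.2}$$
Indeed, $H/R=\frac12\sum\mathcal X^\dagger\mathcal X+H_F/R$, where $\mathcal X$ runs over the components of $R^{-1/2}\nabla$ and $R^{-1/2}\nabla W$. In $r\le2R$, the function $H_F/R$, the commutators of two $\mathcal X$'s, and all further commutators of these with $\mathcal X$'s are bounded. Commute a product of $n$ operators $\mathcal X$ through the eigenvalue equation and use nested cut-offs. This bounds products of length $n+1$ by shorter ones, so (3.2) holds for each eigenfunction by induction. The number of eigenfunctions involved is polynomial in $R$.

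Next, let $\zeta_1$ be a smooth cut-off equal to 1 for $t\le4Z+1$ and to 0 near $t=5Z$. Exchange the hard wall for the form
$$\int_{\rho_1}^{R_*+X}\big[(\tfrac12+Z^{-4}\zeta_1)|u'|^2+(v+\zeta_1U+Z^{-4}\zeta_1-E)|u|^2\big]d\rho .$$
By (2.6) this is a soft wall with $U_0=2e^{2x}$ satisfying (2.9). Call the new radial function $u_1$. The exchange is the identity near $\rho_1$, and its coefficients have bounded derivatives for $t\ge Z/2$. So it preserves the bounds (3.2) there. Its norm in $H^1$ is at most a power of $R$.

Now mollify:
$$u_2(\rho)=\int u_1\big(\rho+\sigma\zeta_2\tau\big)\,k(\tau)\,d\tau .$$
Here $k$ is a smooth probability density on $[-1,1]$, and $\zeta_2$ equals 1 for $t\le3Z$ and 0 for $t\ge4Z$. By Jensen's inequality, the form without the $Z^{-4}$ terms increases by at most $C\sigma\int_{t\le4Z+1}(|u_1'|^2+|u_1|^2)$.

Finally subtract the state $w$ of Lemma 3(b), and call the full state $\psi_2$. The $Z^{-4}$ terms absorb all errors of order $\sigma=Z^{-5}$. Hence $\mathcal E_E[\psi_2]\le-\omega/3$.

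Split $\psi_2$ smoothly between $t=Z$ and $t=2Z$. Up to negligible terms, the outer part satisfies Lemma 2(a) and the inner part satisfies Lemma 2(b). So $(1-\Pi)\psi_2$ is negligible. Since $\|Y^n\psi_2\|$ is polynomially bounded for each $n$, it is also negligible in the energy norm. Thus $\mathcal E_E[\Pi\psi_2]<0$, and the linear map $\psi\mapsto\Pi\psi_2$ is injective. ∎

Box eigenvalues are continuous and monotone in the radius. So Theorem 1 implies, uniformly for $E_k(B)=P_k^2/2\le E_{\max}$,
$$E_k(B)=E_k^\square\big(R_*+\ell(P_k)+o(1)\big)+O(\omega). \tag{3.3}$$

### 3.2. Scaling and dispersion relation

**Theorem 2.** *In every open sector, uniformly for bounded $P$,*
$$\mathcal N_B(P^2/2)=\frac P\pi\Big(R-\tfrac12\ln R-\ln\ln R\Big)+O(1).$$
*Equivalently, $\sqrt{2E_k(B)}=\pi(k+O(1))/R_*$ for bounded energies. In particular the scaling law (1.1) holds.*

*Proof.* By Theorem 1 it suffices to show $\mathcal N^\square(L,P^2/2)=PL/\pi+O(1)$. Trial states $u\varphi$ bound this number from below. For the upper bound, localize by (2.2) between $\rho_0$ and $2\rho_0$. The bounded region contributes $O(1)$. In the exterior use Lemma 1(c), where the $\chi$ part is positive for large $\rho_0$.

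Both bounds lead to a form on $(\rho_0,L)$ of the type
$$\int\Big[\big(\tfrac12+O(\rho^{-3})\big)|u'|^2+\Big(\frac{l(l+1)}{2\rho^2}+O(\rho^{-5})-\frac{P^2}2\Big)|u|^2\Big]d\rho .$$
Inserting a Dirichlet condition changes the count by at most one. By Hardy's inequality the interval $\rho\le1/P$ contributes $O(1)$. For $\rho\ge1/P$ the Prüfer angle has derivative $P+O(P\rho^{-3}+P^{-1}\rho^{-2})$, and the error has a bounded integral. ∎

The free-particle count $PR/\pi$ is therefore too large by an amount that diverges with $B$. Omitting a bounded number of localized levels from the enumeration, as in [6], does not affect the theorem.

### 3.3. Zero-energy solutions and the lowest levels

For fixed $k$, the remainder $O(1)$ is not enough, and we must control the interaction near the origin. Put
$$[\psi]_s^2=s^{-1}\int_{s-1\le\rho\le2s}|\psi|^2,\qquad s\ge1.$$
Let $H\psi=\frac12P^2\psi$ in a box of radius $L\le\infty$, with $[\psi]_s\le s^a$. Then (2.2) and Lemma 1(c) give, for large $s$,
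$$[\chi]_s\lesssim(P+1/s)\,s^{a-1/2}. \tag{3.4}$$
Projecting the equation on $\varphi$, with $w=u'-2\langle\varphi',\chi\rangle$, gives
$$u'=w+O(\rho^{-1}\|\chi\|_\rho),\qquad w'=(2v-P^2)u+O(\rho^{-2}\|\chi\|_\rho). \tag{3.5}$$

Suppose $PL$ is bounded, with $P=0$ if $L=\infty$. Let $\mathfrak j$ and $\mathfrak n$ be the Riccati–Bessel functions of $P\rho$, normalized to $\rho^{l+1}$ and $\rho^{-l}$ at the origin. Expand $(u,w)$ in $(\mathfrak j,\mathfrak j')$ and $(\mathfrak n,\mathfrak n')$. By (3.4) and (3.5), the two coefficients vary over $[s,2s]$ by $O(s^{a-l-5/2})$ and $O(s^{a+l-3/2})$. Summing over dyadic intervals gives two statements.

**(i)** If $a=l+1$, then with bounded constants $\alpha,\beta$,
$$u=\alpha\,\mathfrak j+\beta\,\mathfrak n+O(\rho^{l-1/2}). \tag{3.6}$$
For $l\ge1$ the $\beta$ term is part of the error.

**(ii)** Let $L=\infty$, and suppose $a<l+1$ or $\alpha=0$. Then $a$ can be lowered repeatedly until $[\psi]_s=O(s^{-l})$. If $l=0$ and $\alpha=\beta=0$, it can be lowered indefinitely. The same is true in a closed sector, by (3.4) alone.

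We use the theorem of Hasler and Hoppe [16] that a square-integrable, gauge-invariant solution of $H\psi=0$ has $j=0$. The next lemma also excludes normalizable vacua with $j=0$. That conclusion is not new: see the index calculation [17], the asymptotic analysis [14] and the bootstrap computation [18]. We need in addition that there is no zero-energy resonance and that the scattering length vanishes, so we give a direct proof. The statement $\beta=0$ makes precise van Baal's picture [4] of a vacuum that becomes constant along the valley.

**Lemma 5.** *Let $\psi\neq0$ solve $H\psi=0$ on $\mathbb R^9$ in an open sector, with $[\psi]_s=O(s^{l+1})$. Then $\alpha\ne0$. If $l=0$, then $\beta=0$.*

*Proof.* If $l\ge1$ and $\alpha=0$, then $\psi$ is square-integrable by (ii). This contradicts [16], since $j>0$.

Let $l=0$. By particle–hole symmetry we may take $n_F=2$, $j=0$. By (2.2), $Q_\alpha\psi$ and $Q_\alpha^\dagger\psi$ are zero-energy solutions with $a=0$. They lie in the sector $(3,\frac12)$, where $l=1$, and in the closed sector $(1,\frac12)$. By (ii) they are square-integrable, so they vanish by [16].

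Put $Q=Q_\uparrow$ and $c_-=c_1-ic_2$, and define
$$\iota_1=c_3\cdot\lambda_\uparrow+c_-\cdot\lambda_\downarrow,\qquad \iota_2=c_3\cdot\lambda_\uparrow-\tfrac12c_-\cdot\lambda_\downarrow .$$
Let $J_3$ be the total angular momentum and $S_3$ the fermion spin. Direct calculation gives anticommutators of the kind used in [16]:
$$\{Q,\iota_1\}=c\cdot\nabla+3W+\tfrac32n_F-J_3, \tag{3.7}$$
$$\{Q,\iota_2\}=\mathcal D+\tfrac12J_3,\qquad\mathcal D=c_3\cdot\partial_3-\tfrac12(c_1\cdot\partial_1+c_2\cdot\partial_2)+\tfrac32S_3. \tag{3.8}$$

*Proof that $\beta=0$.* Let $g(\rho)=g_0(\rho/s)$, with $g_0\in C_c^\infty(1,2)$ real and $\int g_0\neq0$. By (3.7),
$$\langle g\varphi,(c\cdot\nabla+3W+3)\psi\rangle=\langle Q^\dagger g\varphi,\iota_1\psi\rangle .$$

On the right, $\|Q^\dagger g\varphi\|\lesssim s^{-1/2}$ by Lemma 1(a). The state $\varphi_0$ has no neutral fermions, so $\|\iota_1\varphi\|_\rho\lesssim\rho^{-1/2}$. With (3.4), this shows that the norm of $\iota_1\psi$ on the shell is $O(s)$. The right side is thus $O(s^{1/2})$.

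On the left, $c\cdot\nabla$ acts as $\rho\partial_\rho+y\cdot\nabla_y-2$. We have $\langle\varphi,y\cdot\nabla_y\varphi\rangle=-2$ and $\langle\varphi,W\varphi\rangle=O(\epsilon)$. The terms containing $\chi$ are $O(s^{1/2})$ after integration by parts. So by (3.6) the left side equals
$$\int g\,(\rho u'-u)\,d\rho+O(s^{1/2})=-\beta s\int g_0+O(s^{1/2}).$$
Letting $s\to\infty$ gives $\beta=0$.

*Proof that $\alpha\neq0$.* Suppose $\alpha=0$. By (ii) and elliptic estimates, $\psi$ and its derivatives decay faster than any power. Put
$$\psi_\tau=e^{\tau\mathcal D}\psi=e^{3\tau S_3/2}\,\psi(e^{-\tau/2}c_1,\,e^{-\tau/2}c_2,\,e^\tau c_3).$$
The scaling preserves $W$, and $Qe^{\tau\mathcal D}=e^{\tau/4}e^{\tau\mathcal D}Q$. Thus $Q\psi_\tau=0$ and $J_3\psi_\tau=0$. By (3.8),
$$\frac d{d\tau}\langle\psi,\psi_\tau\rangle=\langle Q^\dagger\psi,\iota_2\psi_\tau\rangle=0 .$$
Since $|S_3|\le1$, we get
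$$\|\psi\|^2=|\langle\psi,\psi_\tau\rangle|\le e^{3\tau/2}e^{-3\tau}\int\sup_{c_3}|\psi|\,dc_1dc_2\int\sup_{c_1,c_2}|\psi|\,dc_3\longrightarrow0$$
as $\tau\to\infty$. This is a contradiction. ∎

**Theorem 3.** *Let $z_{l,k}$ be the $k$-th positive zero of the Bessel function $J_{l+1/2}$. In every open sector and for every fixed $k$,*
$$E_k(B)=\frac{z_{l,k}^2}{2\big(R-\frac12\ln R-\ln\ln R-\gamma+o(1)\big)^2}.$$
*For $l=0$ this is (1.3).*

*Proof.* By (3.3) and Theorem 2, it suffices to show that $E_k^\square(L)=P^2/2$ satisfies $PL=z_{l,k}+o(1/L)$. Trial states $u(\rho/L)\varphi$ give $\limsup PL\le z_{l,k}$.

Take a sequence $L\to\infty$ and normalize the eigenfunctions by $\sup_ss^{-l-1}[\psi]_s=1$. Along a subsequence they converge locally to a zero-energy solution. The error in (3.6) is uniform, so the coefficient $\alpha$, and for $l=0$ also $\beta$, converge to those of the limit.

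Moreover, $s^{-l-1}[\psi]_s\lesssim|\alpha|+1/s$ for large $s$. If $\alpha\to0$, the limit vanishes by Lemma 5, and this bound contradicts the normalization. Hence $\alpha$ stays away from zero. For $l=0$, Lemma 5 also gives $\beta\to0$.

The condition $u(L)=0$ now reads $L^{-l-1}\mathfrak j(L)=o(1/L)$. The left side is a function of $PL$ which equals 1 at zero and has simple zeros $z_{l,n}$. So $PL=z_{l,n}+o(1/L)$ for some $n\le k$.

By (3.4) and (3.6), the $L^2$-normalized eigenfunction is asymptotic to a multiple of $\mathfrak j\varphi$. Orthogonal eigenfunctions therefore have different $n$. Induction on $k$ gives $n=k$. ∎

### 3.4. Phase shifts from the cut spectrum

**Theorem 4.** *Suppose $P>0$ and $P^2/2$ is not an eigenvalue of $H$ in the given open sector. Up to a factor, there is exactly one solution of $H\psi=\frac12P^2\psi$ with $[\psi]_s$ bounded. It has $u=\sin(P\rho-l\pi/2+\delta_l(P))+o(1)$ with real $\delta_l(P)$. For every sequence of cut levels $E_k(B)=P_k^2/2\to P^2/2$ with $B\to\infty$,*
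$$P_kR_*+\arg\Gamma(1+iP)+\delta_l(P)-\frac{l\pi}2\longrightarrow0\pmod\pi .$$

*Proof.* Take $a=0$ in (3.4). Variation of constants in (3.5), now treating $v$ as a perturbation, gives
$$u=\alpha\sin P\rho+\beta\cos P\rho+O(\rho^{-1/2}),$$
and the differentiated formula for $w$. This holds uniformly for box eigenfunctions with momenta near $P$. If $\alpha=\beta=0$ for a solution on $\mathbb R^9$, we can lower $a$ by $\frac12$ repeatedly. The solution is then square-integrable, hence zero.

For two solutions $\psi_1,\psi_2$ with bounded $[\,\cdot\,]_s$, Green's identity gives
$$\int\nabla f\cdot(\bar\psi_1\nabla\psi_2-\psi_2\nabla\bar\psi_1)=0,\qquad f=f(\rho/s),$$
where $f$ is a cut-off equal to 1 near the origin. By Lemma 1(b),(c), the $\chi$ terms are $O(s^{-1/2})$. Hence $\bar\alpha_1\beta_2=\bar\beta_1\alpha_2$. So the ratio $\alpha:\beta$ is real and is the same for all solutions. This proves uniqueness.

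By Theorem 2, sequences of cut levels converging to $P^2/2$ exist. By (3.3), each corresponds to box eigenfunctions with radius $R_*+\ell(P)+o(1)$ and momentum $P_k+o(1/R)$. Normalize these by $\sup_s[\psi]_s=1$. As in Theorem 3, subsequences converge to a non-zero solution, and the coefficients converge too. This proves existence. The Dirichlet condition $u(L)=0$ gives the stated relation. ∎

## 4. Summary

We have shown that in $D=4$, $SU(2)$ SYMQM the cut-off on bosonic quanta acts at bounded energies as an exponential barrier in the valley. This barrier is equivalent to a hard wall at $R_*+\ell(P)$. The scaling law, tested numerically in [5,6], follows in all open sectors, with a bounded error in the level number. The $1/B$ behaviour of each fixed level is obtained together with its coefficient and its corrections to relative order $B^{-1/2}$. Theorem 4 expresses the phase shift through the cut spectrum.

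The logarithmic displacement of the wall comes from the narrowing of the valley and is absent for a free particle. At $B=60$ the explicit terms displace the wall by about $2.7$ out of $R\approx11.4$. Our results are asymptotic, however, and we have not bounded the $o(1)$ terms at such cut-offs. Larger gauge groups, where valleys of different types intersect, are not covered.

## References

1. M. Claudson, M. B. Halpern, Nucl. Phys. B250 (1985) 689.
2. B. de Wit, M. Lüscher, H. Nicolai, Nucl. Phys. B320 (1989) 135.
3. J. Wosiek, Nucl. Phys. B644 (2002) 85, hep-th/0203116.
4. P. van Baal, *The Witten index beyond the adiabatic approximation*, hep-th/0112072.
5. M. Campostrini, J. Wosiek, *High precision study of the structure of D=4 supersymmetric Yang–Mills quantum mechanics*, hep-th/0407021.
6. J. Kotański, *Energy spectrum and wave-functions of four-dimensional Supersymmetric Yang–Mills Quantum Mechanics for very high cut-offs*, hep-th/0607012.
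7. M. Trzetrzelewski, J. Wosiek, *Quantum systems in a cut Fock space*, hep-th/0308007.
8. P. Korcyl, arXiv:1008.0778 and arXiv:1008.2975.
9. Z. Ambroziński, *Four dimensional supersymmetric Yang–Mills quantum mechanics with three colors*, arXiv:1408.2655.
10. S. N. More, A. Ekström, R. J. Furnstahl, G. Hagen, T. Papenbrock, *Universal properties of infrared oscillator basis extrapolations*, arXiv:1302.3815.
11. B. Balthazar, V. A. Rodriguez, X. Yin, *Hamiltonian truncation study of supersymmetric quantum mechanics: S-matrix and metastable states*, arXiv:1610.07275.
12. K. Bajaj, H. W. Lin, *Solving the SU(2) BFSS model*, arXiv:2611.14512.
13. M. B. Halpern, C. Schwartz, *Asymptotic search for ground states of SU(2) matrix theory*, hep-th/9712133.
14. J. Fröhlich, G. M. Graf, D. Hasler, J. Hoppe, S.-T. Yau, *Asymptotic form of zero energy wave functions in supersymmetric matrix models*, hep-th/9904182.
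15. W. E. Milne, Phys. Rev. 35 (1930) 863.
16. D. Hasler, J. Hoppe, hep-th/0211226, Theorem 1(a).
17. S. Sethi, M. Stern, *D-brane bound states redux*, hep-th/9705046.
18. *Bootstrapping BFSS at finite and infinite N*, arXiv:2612.47222, Section 4.4.3.
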